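\documentclass[10pt,a4paper]{amsart}
\usepackage{amsthm,amssymb,amsfonts}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lm}[thm]{Lemma}
\newtheorem{crl}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{nt}[thm]{Notation}
\newtheorem{qu}[thm]{Question}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{df}[thm]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\RP}{\mathbb{RP}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\Ar}{\mathcal{A}}
\newcommand{\VV}{\mathcal{V}}

\title[Oriented matroids with sublinearly many simplicial topes]{Guarded arrangements of pseudoplanes and oriented matroids with sublinearly many simplicial topes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Oriented matroids; arrangements of pseudoplanes; simplicial topes; mutations; Shannon's theorem; Las Vergnas' simplex conjecture}

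\begin{document}

\begin{abstract}
By a theorem of Shannon, a simple realizable oriented matroid of rank $4$ on $n$ elements has at least $2n$ simplicial topes. Since the work of Richter-Gebert it is known that this can fail without realizability, but the known examples improve only on the constant. We show that no linear lower bound holds: for every large $n$ there is a simple oriented matroid of rank $4$ on $n$ elements with at most $64\,n^{3/4}$ simplicial topes. To this end we introduce a family of concurrent pseudoplanes (called guards) that destroys all tetrahedra of a generic arrangement of planes and creates new ones only at its centre. One family of guards can serve arbitrarily many copies of the arrangement. The method also shows that all elements of a realizable uniform oriented matroid of rank $4$ can be made mutation-free at once, in a uniform extension.
\end{abstract}

\maketitle

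\section{Introduction}

The study of the simplicial regions of an arrangement goes back to Levi \cite{Levi}, who proved that $n$ pseudolines in the projective plane, not all through one point, bound at least $n$ triangles. Shannon \cite{Sha} obtained the same estimate for essential arrangements of hyperplanes in projective spaces of every dimension, and showed that every hyperplane is a wall of some simplicial region. His argument looks for the vertex that is closest to a given hyperplane, and so it does not apply to abstract oriented matroids. Las Vergnas \cite{LV} conjectured that at least one simplicial tope exists nevertheless.

The difficulty is a familiar one. Salvetti and Settepanella \cite{SS} obtain minimal complexes for complexified arrangements by sweeping with a generic flag. To reach all oriented matroids, Delucchi \cite{Del} gives up the flag and works with linear extensions of tope posets. One would like to know how much of the geometry of sweeps is lost in such a passage, and the number of simplicial topes is a classical measure of this loss. Indeed, a suitable combinatorial sweep yields a simplicial tope next to every element (see Mandel \cite{Man}, Knauer and Marc \cite{KM}, and Wilhelmi \cite{Wil}).\\

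The first rank in which something can be lost is $4$, where oriented matroids are arrangements of pseudoplanes in $\RP^3$. Richter-Gebert \cite{RG} constructed arrangements of $4k$ pseudoplanes with only $3k+1$ tetrahedra, as well as an arrangement with a {\em mutation-free} element, that is, an element that bounds no tetrahedron. Bokowski and Rohlfs \cite{BR} and Hall \cite{Hall} lowered the ratio $3/4$ and found smaller arrangements with a mutation-free element. Recently Gu and Knauer \cite{GK} disproved the conjecture of Las Vergnas by an example of rank $7$. In rank $4$ the conjecture is open, and in all constructions that we know of the number of tetrahedra is at least a fixed fraction of the number of pseudoplanes.

Our main result (Theorem \ref{main}) is that this fraction can tend to zero at a polynomial rate: {\em for every $n\geq 11^4$ there is a simple oriented matroid of rank $4$ on $n$ elements with at most $64\,n^{3/4}$ simplicial topes.} So the theorems of Levi and Shannon do not extend to pseudoplanes with any constant whatsoever, and almost all elements of an arrangement can be mutation-free. We do not reach the value zero, which would settle the conjecture in rank $4$. Moreover, like those considered by Shannon and by Las Vergnas but unlike those of \cite{RG,BR,Hall}, our arrangements are not required to be in general position, and we make use of this (Remark \ref{nonuniform}).

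The construction starts from $m$ generic planes and projects their lines of intersection from a point $o$. Each projected line is then escorted by three pseudolines, its {\em guards}, and we add the cones with apex $o$ over the guards. After this, every tetrahedron has $o$ as a vertex. Near a vertex of the given planes we use a perturbation of the arrangement of type $A_3$; the idea of using these perturbations to block flips is due to Liu \cite{Liu}, who applied it to extension spaces. Taken alone the construction is wasteful, since it needs about $m^2$ guards. The gain comes from the fact that many sheared copies of the $m$ planes have the same projection, so that they can share their guards.\\

Section \ref{pre} fixes the language and explains how planes can be combined with cones over pseudolines. The guards are constructed in Section \ref{guards} (Proposition \ref{guardprop}). In Section \ref{stacks} we prove that they do their job for many copies at once (Proposition \ref{key}), and we deduce the result on mutation-free elements of uniform oriented matroids (Theorem \ref{free}). The surviving tetrahedra are counted in Section \ref{count}.

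\section{Pseudoplanes and simplicial topes}\label{pre}

\subsection{On arrangements of pseudospheres.}

We recall what is needed and refer to \cite{BLSWZ} for the general theory. A {\em pseudosphere} in a sphere is the image of an equator under a homeomorphism. It has two {\em sides}. A finite family $(S_e)_{e\in E}$ of centrally symmetric pseudospheres in $S^3$, with sides $S_e^+$ and $S_e^-$, is an {\em arrangement of pseudoplanes} if
\begin{itemize}
\item[(A1)] every intersection $S_A=\bigcap_{e\in A}S_e$ is a (possibly empty) sphere, and
\item[(A2)] if $S_A\not\subseteq S_e$, then $S_A\cap S_e$ is a pseudosphere in $S_A$ with sides $S_A\cap S_e^{\pm}$.
\end{itemize}

\begin{thm}[See \cite{FL,Man} and Chapter 5 of \cite{BLSWZ}]
The sign vectors of the points of $S^3$ with respect to an arrangement of pseudoplanes are, together with the zero vector, the covectors of an oriented matroid. Its rank is $4$ if $S_E=\emptyset$.
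\end{thm}

The oriented matroid is simple if the $S_e$ are distinct. Its topes correspond to the (closed) regions of the arrangement, and four elements form a basis if they have no common point.

\begin{df}
A tope is {\em simplicial} if its lattice of faces is boolean. In rank $4$ the corresponding region will be called a {\em tetrahedron} of the arrangement. An element is {\em mutation-free} if it is not a wall of any simplicial tope.
\end{df}

\begin{rem}\label{facts}
We will use two standard facts (see \cite[Section 7.3]{BLSWZ}).
\begin{itemize}
\item[(1)] The four walls of a tetrahedron $T$ form a basis, and $T$ is a region of the arrangement of these four walls. No pseudoplane crosses an edge of $T$ at an interior point of that edge.
\item[(2)] A basis is the set of walls of a simplicial tope if and only if its fundamental cocircuits can be signed so as to be pairwise conformal.
\end{itemize}
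We count on the sphere, so tetrahedra come in antipodal pairs and Shannon's bound reads $2n$.
\end{rem}

\subsection{Graphs and vertical pseudoplanes.}

Write the points of $S^3\subset\R^3\times\R$ as $(x,z)$. The {\em poles} are $\pm o=(0,\pm1)$, and
$$\pi:S^3\setminus\{\pm o\}\to\RP^2,\qquad (x,z)\mapsto[x],$$
is the projection from the poles. A linear form $\varphi$ on $\R^3$ has a {\em graph} $S_\varphi=\{z=\varphi(x)\}$. A piecewise smooth pseudoline $\gamma\subset\RP^2$ defines a {\em vertical} pseudoplane $S_\gamma=\pi^{-1}(\gamma)\cup\{\pm o\}$. The intersection of two graphs $S_\varphi$ and $S_\psi$ projects to the line $\{\varphi=\psi\}$.

\begin{lm}\label{lift}
Let $\Phi$ be a finite set of linear forms and let $\VV$ be an arrangement of pseudolines. Suppose that every $\gamma\in\VV$ meets every line $\{\varphi=\psi\}$, for $\varphi\neq\psi$ in $\Phi$, exactly once and crosses it there. Then the graphs of $\Phi$ and the vertical pseudoplanes of $\VV$ form an arrangement of pseudoplanes $\Ar(\Phi,\VV)$.
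\end{lm}

\begin{proof}[{\bf Proof.}]
Let $A\subseteq\Phi\cup\VV$. If $A$ contains a form $\varphi$, we identify $S_\varphi$ with $S^2$ by forgetting $z$ and normalizing. The traces of the other elements on $S_\varphi$ are the double covers of the lines $\{\varphi=\psi\}$ and of the members of $\VV$. Up to repetitions these form an arrangement of pseudolines, so (A1) and (A2) hold for $A$.

If $A\subseteq\VV$, then $S_A$ is the suspension, with apexes $\pm o$, of a sphere $\Sigma\subseteq S^2$. A vertical pseudoplane that does not contain $S_A$ meets it in the suspension of a pseudosphere of $\Sigma$. A graph meets it in a copy of $\Sigma$ that separates the two poles. In both cases the sides are as required.
\end{proof}

\section{Guards for a generic family of planes}\label{guards}

This section takes place entirely in $\RP^2$.

\begin{df}
Let $F=\{f_1,\ldots,f_m\}$ be linear forms on $\R^3$, with $m\geq 4$. We call $F$ {\em generic} if the differences $f_i-f_j$ that belong to three distinct pairs $\{i,j\}$ are linearly independent, unless the three pairs form a triangle. The lines $w_{ij}=\{f_i=f_j\}$ are the {\em wires} of $F$, and the points $\{f_i=f_j=f_k\}$ are its {\em nodes}.
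\end{df}

Generic families form a dense open set. For such a family every node lies on three wires, every wire carries $m-2$ nodes, and all other crossings of wires are double points.

\begin{nt}\label{not1}
We fix a generic family $F$ with $m\geq11$. We also fix a line $\ell$ that passes through no crossing of wires, and a point $P\in\ell$ that lies on no wire.
\end{nt}

\begin{prop}\label{guardprop}
There is an arrangement of pseudolines $\VV$, consisting of three {\em guards} for every wire, with the following properties. The guards of a wire can be chosen in any prescribed neighbourhood of that wire.
\begin{itemize}
\item[(G1)] Every guard meets every wire and the line $\ell$ exactly once, transversally. No guard passes through a node or through $P$. No vertex of $\VV$ lies on a third guard, on a wire, or on $\ell$.
\item[(G2)] Every node lies in a triangular region of $\VV$, its {\em core}. The core contains no other node and does not meet $\ell$. No side of the core is met by all three wires through the node.
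\item[(G3)] Let $w$ be a wire. If a triangular region of $\VV\cup\{w\}$ has a side on $w$, then this side contains a node in its interior.
\item[(G4)] Let $w$ be a wire. If we leave the point $w\cap\ell$ along $w$, in either direction, the first guard we meet belongs to another wire. If we leave it along $\ell$, in either direction, we meet a guard of $w$ before we meet any other guard, any other wire, or $P$.
\end{itemize}
\end{prop}

\begin{proof}[{\bf Proof.}]
Any $k$ wires carry together at least $k(m-2)/3\geq3k$ nodes. By the marriage theorem we can therefore assign to every wire three of its nodes, called its {\em switches}, so that no node is assigned twice.

{\em Boxes.} Let $\eta>0$ be small. At the node $p$ with indices $i,j,k$ choose a linear form $\lambda$ with $\lambda(p)\neq0$, and let $u_1,u_2,u_3$ be, in some order, the entries of
$$\pm\frac{1}{\eta\lambda}\,(f_i-f_j,\;f_j-f_k,\;f_k-f_i).$$
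These are affine coordinates around $p$ with $u_1+u_2+u_3=0$. We refer to $\{u_s=0\}$ as wire $s$. Its {\em near side} is $u_s>0$ and its {\em far side} is $u_s<0$. The sign $\pm$, which exchanges near and far, will be prescribed at the switches and is arbitrary elsewhere. The {\em box} of $p$ is the hexagon given by $|u_1|,|u_2|,|u_3|\leq100$. It shrinks to $p$ as $\eta\to0$.

A wire will always have two guards on one side and one on the other. Inside a box, the guards on the near side of wire $s$ are the segments $u_s=1$ and, if there is a second one, $u_s=2$. Those on the far side are $u_s=-10$ and, if there is a second one, $u_s=-11$.

There is one exception. Fix a direction of travel on every wire. If $p$ is a switch, number the coordinates so that $p$ is assigned to wire $1$ and $u_2$ increases along this wire. We will arrange that wire $1$ enters the box with two guards on its far side. Two of its guards are the segments $u_1=-11$ and $u_1=1$. The third one is the broken line
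\begin{equation}\label{broken}
g=\{u_1=-10,\;u_2\leq3\}\cup\{u_2=3,\;-10\leq u_1\leq2\}\cup\{u_1=2,\;u_2\geq3\}.
\end{equation}
Thus the inner guard of the far side crosses the wire and the guard of the near side, and becomes the outer guard of the near side. Along $g$ the coordinate $u_3$ decreases strictly, while $u_2$ increases weakly and pauses only at the value $3$. Hence $g$ crosses wires $2$ and $3$ and each of their guards exactly once.

{\em Joining the boxes.} Cut a wire $w$ open at $w\cap\ell$, and call the sides of the resulting interval left and right. Choose the signs at its three switches so that the far side is, in the order of travel, left, right and left. Denote its guards by $g_1,g_2,g_3$. Read from left to right, their order changes at the switches as follows:
$$(g_3,g_1,w,g_2)\to(g_3,w,g_2,g_1)\to(g_2,g_3,w,g_1)\to(g_2,w,g_1,g_3).$$
The last order is the reverse of the first one. Since a neighbourhood of $w$ is a M\"obius band, every guard closes up to a pseudoline. It crosses $w$ and each of the two other guards of $w$ exactly once.

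Outside the boxes we draw the guards of $w$ as arcs that are disjoint from each other and from $w$, and that converge to $w$ in the $C^1$ sense as $\eta\to0$. For small $\eta$, two wires that meet in a double point cross there, together with their guards, as a grid. Likewise $\ell$ crosses each wire together with its guards, away from all boxes and all grids. Two wires that meet in a node have all crossings between their guards in its box. So $\VV$ is an arrangement of pseudolines.

{\em Properties} (G1), (G2) {\em and} (G4). An inspection of the values $0,1,2,3,-10,-11$ shows that the node is the only point of a box that lies on three of our curves. This gives (G1). The core is the triangle $\{u_1,u_2,u_3\leq1\}$. All coordinates lie in $[-2,1]$ there, so no guard enters it, and its side $u_s=1$ is not met by wire $s$. This gives (G2). A wire crosses one of its own guards only at a switch, and there the crossing lies between those with the guards $u_2=1$ and $u_3=-10$. This gives the first half of (G4). The second half holds for small $\eta$ because every wire has a guard on each side.

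{\em Property} (G3). Consider a triangular region with sides on $w$ and on the guards $\gamma,\gamma'$. Then $\gamma$ and $\gamma'$ cross $w$ consecutively, and on each of them $\gamma\cap\gamma'$ is the first vertex that one reaches from $w$.

If $\gamma$ crossed $w$ outside the boxes, this vertex would lie on a guard of $w$. So $\gamma'$ would be a guard of $w$. But we have just seen that such a guard crosses $w$ between two other crossings of the same box. Therefore both $\gamma$ and $\gamma'$ cross $w$ in boxes. A guard that crosses $w$ in a box reaches a vertex on each side of $w$ before it leaves that box. Hence the whole triangle lies in one box, in which $w$ is, say, wire $s$.

Suppose first that neither $\gamma$ nor $\gamma'$ is a broken line \eqref{broken}. Let $t,t'$ be the two other indices. The straight guards cross wire $s$ in four nonempty groups: the far guards of $t$, the near guards of $t'$, the near guards of $t$, and the far guards of $t'$. Two guards of one group do not meet in the box. A near guard and a far guard meet where $u_s\geq8$, that is, beyond the guard $u_s=1$. The only remaining consecutive pair is $u_t=1$, $u_{t'}=1$, and the node lies between these two.

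It remains to exclude that $\gamma$ is the broken line $g$. Its possible partners are listed in the following table.
\begin{center}
\begin{tabular}{c|c|l|l}
$s$ & $g$ meets wire $s$ at & neighbour $\gamma'$ & $g$ meets $\gamma'$ at\\ \hline
$1$ & $(0,3,-3)$ & a near guard of wire $2$ & $u_3\geq8$, beyond $u_3=1$\\
 & & a far guard of wire $3$ & $u_1=2$, beyond $u_1=1$\\ \hline
$2$ & $(-10,0,10)$ & the guard $u_1=-11$ & no point of the box\\
 & & a near guard of wire $3$ & $u_2=3$, beyond $u_2=1$\\ \hline
$3$ & $(-3,3,0)$ & a near guard of wire $2$ & $u_3\geq8$, beyond $u_3=1$\\
 & & the guard $u_1=-11$ & no point of the box
\end{tabular}
\end{center}
In no case is $g\cap\gamma'$ the first vertex that $g$ reaches from the wire.
\end{proof}

\begin{rem}\label{stable}
The conditions that involve $\ell$ and $P$ are open. We fix a small closed disc $D$ around $P$, and we say that a line is {\em close to $\ell$} if (G1), (G2) and (G4) hold with this line in place of $\ell$ and with $D$ in place of $P$. All lines in some neighbourhood of $\ell$ are close to $\ell$.
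\end{rem}

\section{Stacks that share their guards}\label{stacks}

We keep $F$, $\ell$, $P$ and $\VV$, and we choose coordinates such that $\ell=\{x_1=0\}$ and $P=[0:0:1]$.

\begin{df}\label{defstack}
Let $N\geq1$, and for every $a\in\{1,\ldots,N\}$ let $I_a$ be either $\{1,\ldots,m\}$ or $\{1\}$. For $\delta,\varepsilon>0$ put
$$h_a(x)=a\,x_1+\delta a^2x_2+\delta^2a^3x_3,\qquad\varphi_{ai}=h_a+\varepsilon f_i\quad(i\in I_a).$$
The graphs of the $\varphi_{ai}$ with fixed $a$ form the {\em stack} $a$. We write
$$\Ar=\Ar(\{\varphi_{ai}\},\VV)\qquad\textrm{and}\qquad\Ar_0=\Ar(\{h_a\},\VV).$$
Throughout, $\delta$ is sufficiently small once $\VV$ and $N$ are given, and $\varepsilon$ is sufficiently small once $\delta$ is given.
\end{df}

Stacks with one element serve only to adjust the size of the ground set.

\begin{rem}\label{where}
For distinct $a,b,c$, the line $\{h_a=h_b\}$ has the equation
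$$x_1+\delta(a+b)x_2+\delta^2(a^2+ab+b^2)x_3=0,$$
and $\{h_a=h_b=h_c\}$ is the point $[\delta^2(ab+bc+ca):-\delta(a+b+c):1]$. They tend to $\ell$ and to $P$ as $\delta\to0$. We may therefore assume the following, both for $\Ar$ and for $\Ar_0$.
\begin{itemize}
\item[(1)] Two graphs from different stacks meet over a line that is close to $\ell$.
\item[(2)] Three graphs from three different stacks meet over a point of $D$.
\end{itemize}
Two graphs from the same stack meet over a wire, and three meet over a node. These wires and nodes are the same for all stacks. By (G1) and Lemma \ref{lift}, $\Ar$ and $\Ar_0$ are arrangements of pseudoplanes. Their oriented matroids are simple and of rank $4$.
\end{rem}

The next statement is the reason for introducing the guards.

\begin{prop}\label{key}
No tetrahedron of $\Ar$ has two walls from the same stack.
\end{prop}

\begin{proof}[{\bf Proof.}]
Suppose that $\varphi_{ai}$ and $\varphi_{aj}$ are walls of a tetrahedron $T$, and write $w=w_{ij}$. Then $I_a=\{1,\ldots,m\}$. Let $e$ be the edge of $T$ on these two walls. It projects to an arc of $w$. By Remark \ref{facts}.(1), the projection of an edge of $T$ that lies on two graphs is not crossed by a guard at an interior point. We distinguish cases according to the two other walls.

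{\em Case 1: both are vertical,} say $\gamma$ and $\gamma'$. The poles are vertices of $\Ar$ that lie on only two walls of $T$, so they do not belong to $T$. Hence $T$ is the set of points between the two graphs that lie over a triangle with sides on $\gamma$, $\gamma'$ and $w$. No guard enters this triangle, so it is a region of $\VV\cup\{w\}$. By (G3) there is a node in the interior of $\pi(e)$, say with indices $i,j,k$. But then the graph of $\varphi_{ak}$ crosses $e$ at an interior point, which is impossible.

{\em Case 2: one is a graph $\psi$, and the other is a vertical wall $\gamma$.} Let $v$ be the vertex of $T$ opposite to $\gamma$. The three edges at $v$ project to three arcs that start at $\pi(v)$, and $\gamma$ is the first guard on each of them. If $\psi$ is in stack $a$, then $\pi(v)$ is a node and the arcs lie on its three wires. They would all end on the same side of the core, contrary to (G2). If $\psi$ is in another stack, then $\pi(v)=w\cap\ell'$, where $\ell'=\{\varphi_{ai}=\psi\}$ is close to $\ell$. One of the arcs lies on $w$ and another one lies on $\ell'$. By (G4) they end on different guards, a contradiction.

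{\em Case 3: both are graphs,} say $\psi$ from stack $b$ and $\psi'$ from stack $c$. Suppose that $b=a$. Then one end of $\pi(e)$ is a node, and $\pi(e)$ cannot leave its core. The other end is a second node if $c=a$, and it lies on a line close to $\ell$ if $c\neq a$. Both possibilities contradict (G2). By symmetry we conclude that $b\neq a$ and $c\neq a$.

Now consider the edge of $T$ on $\varphi_{ai}$ and $\psi$. It projects to an arc of a line that is close to $\ell$, and one end of this arc lies on $w$. If $b\neq c$, the other end lies in $D$, and by (G4) the arc is crossed by a guard. So $b=c$, say $\psi=\varphi_{bk}$ and $\psi'=\varphi_{bl}$, and the other end lies on $w_{kl}$. Again by (G4), we must have $\{k,l\}=\{i,j\}$. But
\begin{equation}\label{tie}
\varphi_{ai}-\varphi_{aj}=\varphi_{bi}-\varphi_{bj},
\end{equation}
so the four walls of $T$ have a common point and do not form a basis.
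\end{proof}

A single stack already gives a result on uniform oriented matroids.

\begin{thm}\label{free}
Every realizable uniform oriented matroid $\MM$ of rank $4$ is a restriction of a uniform oriented matroid of rank $4$ in which all elements of $\MM$ are mutation-free.
\end{thm}

\begin{proof}[{\bf Proof.}]
Choose a realization of $\MM$ in which no plane contains the poles, so that the planes are graphs of linear forms. Add at least $11$ forms whose convex hull contains the given ones in its interior. After a small perturbation, which does not change $\MM$, we have a generic family $F$. Let $\MM_1$ be the oriented matroid of $\Ar(F,\VV)$. Up to a linear change of the coordinate $z$ this is the arrangement $\Ar$ with $N=1$.

By Proposition \ref{key}, every tetrahedron has three vertical walls, and hence a pole as a vertex. Its fourth wall is therefore the graph of a form that is the largest or the smallest member of $F$ at some $x\neq0$. Such a form does not lie in the interior of the convex hull of $F$. So the elements of $\MM$ are mutation-free in $\MM_1$.

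By (G1) and the genericity of $F$, the only quadruples that are not bases of $\MM_1$ are those consisting of four guards. We replace the guards, one after the other, by lexicographic extensions $[\gamma^+,b_2^+,b_3^+,b_4^+]$, where $\{\gamma,b_2,b_3,b_4\}$ is a basis (see \cite[Section 7.2]{BLSWZ}). Each step keeps the nonzero values of the chirotope and puts one more element in general position. The result $\MM_2$ is thus uniform, and it restricts to $\MM$.

Suppose that a basis $B$ containing an element of $\MM$ is the set of walls of a simplicial tope of $\MM_2$. Then $B$ is a basis of $\MM_1$ as well, and its fundamental cocircuits in $\MM_1$ arise from those in $\MM_2$ by setting some entries to zero. By Remark \ref{facts}.(2), $B$ is the set of walls of a simplicial tope of $\MM_1$, which we have excluded.
\end{proof}

\section{The number of simplicial topes}\label{count}

Two kinds of tetrahedra escape Proposition \ref{key}: those that have three vertical walls, and those that have at least two walls which are graphs, all from different stacks. We begin with the second kind. The point is that its number does not depend on the size of the stacks.

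\begin{lm}\label{second}
At most $16(N+7|\VV|)$ tetrahedra of $\Ar$ have fewer than three vertical walls.
\end{lm}

\begin{proof}[{\bf Proof.}]
{\em Reduction to $\Ar_0$.} Mark an interior point in every region of $\Ar_0$. For small $\varepsilon$, every marked point lies on the same side of the graph of $\varphi_{ai}$ as of the graph of $h_a$. In particular, distinct marked points lie in distinct regions of $\Ar$.

Let $T$ be a tetrahedron of $\Ar$, and replace each of its walls $\varphi_{ai}$ by $h_a$. By Proposition \ref{key} we obtain four distinct elements of $\Ar_0$. They form a basis: for four graphs this is the nonvanishing of a Vandermonde determinant, and otherwise it follows from (G1) and Remark \ref{where}. Let $T_0$ be the region of these four elements that has the same signs as $T$. It is a nonempty union of regions of $\Ar_0$, and it contains the same marked points as $T$. Since $T$ contains at most one of them, $T_0$ is a single region, and hence a tetrahedron of $\Ar_0$. Its marked point determines $T$. So it suffices to prove the bound for $\Ar_0$.

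{\em The tetrahedra of $\Ar_0$.} To a point $(x,z)$ we associate the polynomial
$$p(t)=\delta^2x_3t^3+\delta x_2t^2+x_1t-z.$$
The sign of $p(a)$ gives the position of the point with respect to the graph of $h_a$. Consider a vertex of $\Ar_0$ other than the poles, scaled so that $|x|=1$, and let $A$ be the set of indices of the graphs through it. According to whether $A$ is $\{a,b,c\}$, $\{a,b\}$ or $\{a\}$, the quotient of $p(t)$ by $\prod_{s\in A}(t-s)$ equals
$$\delta^2x_3,\qquad\delta\big(x_2+\delta x_3(t+a+b)\big),\qquad\textrm{or}\qquad x_1+O(\delta).$$
In the first case $x_3\neq0$. In the second case $[x]$ is near the crossing of a guard with $\ell$, which is not $P$, so $x_2$ is bounded away from $0$. In the third case $[x]$ is a vertex of $\VV$, so $x_1$ is bounded away from $0$. For small $\delta$ we conclude that, in every case,
\begin{equation}\label{signs}
p(t)\textrm{ has the sign of }\pm\prod_{s\in A}(t-s)\qquad\textrm{for }t=1,\ldots,N,
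\end{equation}
with $\pm$ independent of $t$.

Let now $T_0$ be a tetrahedron of $\Ar_0$ with fewer than three vertical walls, and let $W\subseteq\{1,\ldots,N\}$ index its other walls. For $t\notin W$, the sign of $p(t)$ is the same at all four vertices of $T_0$.

If $|W|=4$, compare the vertices opposite to $a\in W$ and to $b\in W$. By \eqref{signs}, the sign of $(t-a)(t-b)$ is the same for all $t\notin W$. Hence between any two indices outside $W$ there lies either all of $W$ or nothing of it. So $W$ is an interval in the cyclic order of $\{1,\ldots,N\}$, which leaves at most $N$ possibilities.

If $|W|$ is $2$ or $3$, compare the vertex opposite to $a\in W$ with a vertex opposite to a vertical wall. By \eqref{signs}, the sign of $t-a$ is the same for all $t\notin W$. So $W$ is the union of an initial and a final segment of $\{1,\ldots,N\}$, which leaves at most $|W|+1$ possibilities. For $|W|=3$ there are $|\VV|$ choices of the vertical wall. For $W=\{a,b\}$ the two guards cross the line $\{h_a=h_b\}$ consecutively, so again there are $|\VV|$ choices.

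Altogether there are at most $N+4|\VV|+3|\VV|$ possible sets of walls, and each of them cuts the sphere into $16$ regions.
\end{proof}

A tetrahedron of the first kind lies over a triangle of $\VV$. An arrangement of about $m^2$ pseudolines may have about $m^4$ triangles, so we now choose $F$ with some care.

\begin{lm}\label{first}
For every $m\geq11$ one can choose $F$ and $\VV$ so that $\VV$ has at most $44\binom m3$ triangular regions in $\RP^2$.
\end{lm}

\begin{proof}[{\bf Proof.}]
Take forms $e_1,\ldots,e_m$ whose zero sets $L_1,\ldots,L_m$ are lines in general position. For every three of these lines, mark an interior point in each of the four triangles that they bound. Let $F$ be a small generic perturbation of $\{R^je_j\}$, with $R$ large. For $i<j$ the wire $w_{ij}$ and its guards are then as close to $L_j$ as we wish. We say that these guards have {\em type} $j$.

The number of pairs of guards of equal type is $9\binom m3+3\binom m2\leq10\binom m3$, and the crossing of such a pair lies in at most four regions. So at most $40\binom m3$ triangles have two sides of equal type. Three guards of distinct types $j,j',j''$ bound four triangles, and each of these contains one of the four points marked for $L_j,L_{j'},L_{j''}$. So at most $4\binom m3$ triangular regions have sides of three different types.
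\end{proof}

It remains to balance the two estimates.

\begin{thm}\label{main}
For every $n\geq11^4$ there is a simple oriented matroid of rank $4$ on $n$ elements that has at most $64\,n^{3/4}$ simplicial topes.
\end{thm}

\begin{proof}[{\bf Proof.}]
Let $m=\lfloor n^{1/4}\rfloor\geq11$, and choose $F$ and $\VV$ as in Lemma \ref{first}, so that $|\VV|=3\binom m2$. Write $n-|\VV|=qm+s$ with $0\leq s<m$. In Definition \ref{defstack} take $q$ stacks with $m$ elements and $s$ stacks with one element. Then $\Ar$ has $n$ elements, and $N=q+s\leq n/m+m$.

A tetrahedron with three vertical walls is determined by the pole that it contains and by a lift to $S^2$ of a triangular region of $\VV$. So there are at most $4\cdot44\binom m3\leq30\,m^3\leq30\,n^{3/4}$ of them. Since $n^{1/4}<m+1\leq\frac{12}{11}m$, we have
$$N+7|\VV|\leq\frac nm+11m^2\leq\frac{12}{11}\,n^{3/4}+m^3\leq\frac{23}{11}\,n^{3/4}.$$
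By Lemma \ref{second}, there are at most $34\,n^{3/4}$ further tetrahedra.
\end{proof}

\begin{crl}
In the oriented matroids of Theorem \ref{main}, all but at most $128\,n^{3/4}$ elements are mutation-free. Moreover, for $r\geq2$, the number of simplicial topes of simple oriented matroids of rank $r$ on $n$ elements has a lower bound $c_rn$ with $c_r>0$ if and only if $r\leq3$.
\end{crl}

\begin{proof}[{\bf Proof.}]
Each antipodal pair of tetrahedra has four walls, which gives the first claim. The linear bound is trivial for $r=2$, and it is Levi's theorem for $r=3$. For $r\geq4$ we add $r-4$ coloops to our examples. Each of them doubles the number of simplicial topes.
\end{proof}

\begin{rem}\label{nonuniform}
The arrangement $\Ar$ fails to be in general position at the poles and at the points given by \eqref{tie}. The latter are needed in Case 3 of Proposition \ref{key}. They are the places where lines from two stacks meet over the same wire, with no guard between them, and a perturbation would create a small tetrahedron at each of them. So our argument gives no sublinear bound for uniform oriented matroids.
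\end{rem}

\begin{qu}
Is the number of simplicial topes of a uniform oriented matroid of rank $4$ bounded below by a positive multiple of the number of its elements? In the general case, can the exponent $3/4$ be replaced by any positive number? A third level of stacks does not help directly, because thickening the planes destroys the coincidences \eqref{tie}.
\end{qu}

\end{document}
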